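# Nodal BV solutions of the mean curvature Neumann problem: all dimensions and the sharp nodal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Colasuonno and De Coster found $2k$ positive BV solutions of a one-dimensional prescribed curvature Neumann problem, assuming $f'(u_0)>\lambda_{k+1}$ and one of two global conditions on $f$. We remove the global conditions. We extend the theorem to radial solutions in balls and annuli of every dimension. There, half of the solutions need a mild hypothesis, which holds for constant weights and for all superlinear $f$, and which cannot be omitted. In one dimension we also show that a nonlinearity of size $\mu$ produces a number of nodal classes of order $\mu$, where the earlier theorem gives order $\sqrt\mu$. For solutions with continuous energy we determine the sharp constant.

## 1. Introduction and results

### Setting

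For $N=1$ let $\Omega=(R_0,R)=(0,1)$. For $N\ge2$ let $\Omega\subset\mathbb R^N$ be the ball $\{|x|<R\}$, with $R_0=0$, or an annulus $\{R_0<|x|<R\}$ with $R_0>0$. Put $n=N-1$ and $\varphi(t)=t/\sqrt{1+t^2}$. Terms containing $n/r$ are absent when $N=1$. We study

$$
-\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=a(|x|)f(u),\quad u>0\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\Omega. \tag{P}
$$

Throughout, $a\in C^1([R_0,R])$ is positive, with minimum $\underline a$ and maximum $\bar a$. The function $f\in C^1([0,\infty))$ satisfies

$$
f(0)=f(u_0)=0,\qquad f<0\text{ on }(0,u_0),\qquad f>0\text{ on }(u_0,\infty)
$$

for some $u_0>0$. Let $F(t)=\int_{u_0}^tf$. Let $0=\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $-(r^n\phi')'=\lambda r^na\phi$ with $\phi'(R_0)=\phi'(R)=0$.

A function $u\in BV(\Omega)\cap L^\infty(\Omega)$ is a *BV solution* if

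$$
\int_\Omega\sqrt{1+|Dv|^2}\ \ge\ \int_\Omega\sqrt{1+|Du|^2}+\int_\Omega af(u)(v-u)\,dx\qquad\text{for all }v\in BV(\Omega). \tag{1.1}
$$

Here $\int_\Omega\sqrt{1+|Dv|^2}=\int_\Omega\sqrt{1+|\nabla v|^2}\,dx+|D^sv|(\Omega)$.

A radial BV solution has *type* $(j,\pm)$, $j\ge1$, if $\operatorname{ess\,inf}u>0$ and there are radii $R_0=z_0<z_1<\dots<z_{j+1}=R$ such that

$$
\pm(-1)^i(u-u_0)>0\quad\text{a.e. on }(z_i,z_{i+1}),\qquad i=0,\dots,j.
$$

We call $z_1,\dots,z_j$ its *nodes*. For $N=1$, such a solution is *conservative* if it has the following three properties.

- Away from the nodes, $u$ is $C^2$ and satisfies (P) classically, including the boundary conditions.
- At each node, either $u$ is $C^2$, or $u'$ has the same infinite limit from both sides. This limit is $+\infty$ if $u$ crosses $u_0$ upwards and $-\infty$ otherwise.
- The energy $1-(1+u'^2)^{-1/2}+aF(u)$ extends continuously to $[0,1]$.

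### Previous results

To my knowledge, the best result on these nodal solutions is the following.

**Theorem** (Boscaggin–Colasuonno–De Coster [1, Theorem 1.1]). *Let $N=1$ and $f'(u_0)>\lambda_{k+1}$. Assume one of the following:*

- *(A1) $F(\bar u)=C_aF(0)$ for some $\bar u>u_0$, where $C_a\ge1$ is an explicit constant depending on $a$;*
- *(A2) $\|a\|_{L^1}\max f^-<1$.*

*Then there are conservative solutions of types $(j,+)$ and $(j,-)$ for $1\le j\le k$.*

For the Laplacian and the $p$-Laplacian, radial analogues are proved in [2, 3]. In a ball, [3] assumes subcritical growth in order to obtain the solutions that start above $u_0$. Regular radial solutions of mean curvature Neumann problems are obtained under different hypotheses in [4, 5]. Sign-changing solutions with jumps of an autonomous one-dimensional Dirichlet problem are studied by time maps in [6].

### New results

**Theorem A.** *Let $N\ge1$, $j\ge1$ and $f'(u_0)>\lambda_{j+1}$. Then (P) has a radial BV solution of type $(j,-)$. It also has one of type $(j,+)$ provided that*

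> **(H)** $N=1$; or $r\mapsto ra(r)$ is nondecreasing; or $F(t)/t$ has no finite positive limit as $t\to\infty$.

*These solutions consist of $j$ strictly monotone pieces and are classical outside a compact null set of radii in $(R_0,R)$. For $N=1$ they are conservative. For $N\ge2$ they satisfy*

$$
a(\rho)\big[F(u(\rho^-))-F(u(\rho^+))\big]=\frac{n}{\rho}\,|u(\rho^+)-u(\rho^-)| \tag{1.2}
$$

*at every jump radius $\rho$, with at most one exception for type $(j,+)$.*

For $N=1$ this is the full conclusion of [1] without (A1) or (A2). For example, both conditions fail for $f(t)=t(t-1)e^{-3t}$ and a large constant weight.

In every dimension, $f'(u_0)>\lambda_{k+1}$ gives $2k$ solutions for arbitrary $f$ if $a$ is constant. It also gives $2k$ solutions for arbitrary $a$ if $f(u)=-\lambda u+u^p$, with any $p>1$.

**Proposition B.** *For every $N\ge2$ there are a ball, a weight $a$ and a nonlinearity $f$ with $f'(u_0)>\lambda_2$ for which no radial BV solution of type $(1,+)$ exists. Thus (H) cannot be omitted.*

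The next theorem goes beyond the range $\lambda_{j+1}<f'(u_0)$. Let $N=1$ and consider

$$
-(\varphi(u'))'=\mu\,a(x)f(u/\nu),\qquad u'(0)=u'(1)=0. \tag{1.3}
$$

This is (P) for the nonlinearity $\mu f(\cdot/\nu)$, whose positive zero is $\nu u_0$. For $0<t_-<u_0<t_+$ put

$$
\omega(t_-,t_+)=\Big(\frac1{|f(t_-)|}+\frac1{f(t_+)}\Big)^{-1},\qquad \kappa=\sup\{\omega(t_-,t_+):F(t_-)=F(t_+)\}.
$$

Then $0<\kappa\le\max f^-$.

**Theorem C.** *Let $\varepsilon\in(0,1)$. There are $\mu_0=\mu_0(a,f,\varepsilon)$ and $M_1=M_1(a,f)$ such that the following holds for all $\mu\ge\mu_0$ and $\nu\ge1$, with $J=\kappa\mu\int_0^1a$.*

*(a) For every $1\le j\le(1-\varepsilon)J$, problem (1.3) has conservative solutions of both types $(j,\pm)$. It has at least two of each type if moreover $\lambda_{j+1}>\mu f'(u_0)/\nu$.*

*(b) No conservative solution has more than $(1+\varepsilon)J$ nodes.*

*(c) A conservative solution with $j$ nodes jumps at every node, unless*

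$$
j\le M_1\sqrt{\mu/\nu}\qquad\text{and}\qquad\lambda_{j+1}\ge(1-\varepsilon)\mu f'(u_0)/\nu .
$$

Since $\lambda_{j+1}\ge\pi^2j^2/\bar a$, the theorem of [1] gives $O(\sqrt{\mu/\nu})$ solutions of (1.3). Theorem C gives at least $(4\kappa\|a\|_{L^1}-o(1))\mu$ solutions of the same kind, even if $f'(u_0)=0$.

The prototype $-\lambda u+u^p$ corresponds to $f(t)=t^p-t$, $\nu=\lambda^{1/(p-1)}$ and $\mu=\lambda^{p/(p-1)}$. The guaranteed number of solutions therefore rises from order $\lambda^{1/2}$ to order $\lambda^{p/(p-1)}$.

By (b), the range of $j$ in (a) is asymptotically sharp. The number of solutions within each class is only a lower bound. Part (c) confirms, for large $\mu/\nu$, the suggestion in [1, Section 6] that solutions with few nodes are singular.

### Method

We shoot around $u_0$ as in [1, 2], and parametrize graphs by arclength, as is classical in capillarity [7]. The new device is to let the inclination angle run past $\pm\pi/2$ while the curve stays vertical. This gives a single locally Lipschitz system whose orbits include the jumps, so the operator need not be approximated.

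## 2. A flow that passes through jumps

Extend $f$ by zero to $(-\infty,0)$, and extend $a$ continuously by constants. Define

$$
S(\psi)=\begin{cases}\sin\psi,&|\psi|\le\pi/2,\\ \operatorname{sgn}\psi,&|\psi|\ge\pi/2,\end{cases}\qquad C=S',\qquad K(\psi)=\int_0^\psi S .
$$

The functions $S$ and $C$ are Lipschitz, $C\ge0$, and $S^2+C^2=1$. Also $K=1-C$ on $[-\pi/2,\pi/2]$, and $K>1$ elsewhere. Consider the system

$$
\dot r=C(\psi),\qquad \dot y=S(\psi),\qquad \dot\psi=-a(r)f(y)-\frac nrS(\psi), \tag{2.1}
$$

where the dot denotes $d/ds$. Its solutions satisfy

$$
\frac d{ds}\big(r^nS(\psi)\big)=-r^na(r)f(y)\,\dot r, \tag{2.2}
$$

$$
\frac d{ds}K(\psi)=-a(r)f(y)\,\dot y-\frac nrS(\psi)^2. \tag{2.3}
$$

The vector field is locally Lipschitz for $r>0$, and everywhere if $n=0$. Solutions exist for all forward times, because $r$ is nondecreasing and $|\dot r|,|\dot y|\le1$.

For $d\ge0$ let $\gamma_d$ be the solution starting from $(R_0,d,0)$. At the centre of a ball we start it using the equation

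$$
U(r)=d-\int_0^r\varphi^{-1}\Big(t^{-n}\int_0^t\tau^na(\tau)f(U(\tau))\,d\tau\Big)dt .
$$

For small $\delta$, uniformly for bounded $d$, the right side is a contraction on $\{U\in C([0,\delta]):|U-d|\le1\}$. The fixed point is $C^2$ and depends continuously on $d$ in $C^1$. Its graph, parametrized by arclength and with $\psi=\arctan U'$, solves (2.1). Hence in all cases $\gamma_d(s)$ is continuous in $(d,s)$.

For $N\ge2$ we need one further family. Suppose $d>u_0$ and, along $\gamma_d$, we have $\psi<0$ on $(0,\sigma]$ and $\psi(\sigma)=-\pi/2$. For $\chi\ge0$, the *kicked orbit* $\gamma_{d,\chi}$ equals $\gamma_d$ on $[0,\sigma)$. From time $\sigma$ on, it solves (2.1) with initial value

$$
(r(\sigma),\ y(\sigma),\ -\pi/2-\chi).
$$

The functions $r,y,S(\psi),C(\psi)$ are continuous in $(\chi,s)$, and the integrated form of (2.2) remains valid across $\sigma$.

An *orbit* means either $\gamma_d$ with $d\in(0,\infty)\setminus\{u_0\}$, or a kicked orbit.

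**Lemma 1.** *Along an orbit, the zeros of $\psi$ form a finite or infinite sequence $0=s_0<s_1<\cdots$ with no finite accumulation point. The positive zeros are simple. Moreover $y(s_i)>0$, and $(-1)^i(y(s_i)-u_0)$ has the sign of $d-u_0$.*

*Proof.* For $c\le0$ or $c=u_0$, the line $\{y=c,\ \psi=0\}$ is a trajectory of (2.1). By uniqueness an orbit cannot meet it. So at a positive zero of $\psi$ we have $y>0$, $y\ne u_0$ and $\dot\psi=-af(y)\ne0$.

By (2.2), $\psi$ has the sign of $u_0-d$ for small $s>0$. The signs of $\dot\psi(s_i)$ alternate, which gives the last claim. ∎

The intervals $[s_{i-1},s_i]$ are called *laps*. On each lap $y$ is strictly monotone. Put $X_j=r(s_j)$, with $X_j=\infty$ if $s_j$ does not exist.

**Lemma 2.** *An orbit with $X_j=R$ defines a BV solution of type $(j,\operatorname{sgn}(d-u_0))$ with $u(R_0)=d$. This solution has the properties listed in Theorem A, and (1.2) can fail only at the radius of a kick.*

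*Proof.* Restrict the orbit to $[0,s_j]$. The function $r$ is $C^1$, nondecreasing and onto $[R_0,R]$. Its set of critical values $Z=r(\{\dot r=0\})$ is compact and null. If $\dot r(s)>0$, then $s$ is the only preimage of $r(s)$, so $r(s)\notin Z$. In particular $r(s_i)\notin Z$ for all $i$.

Define $u(r(s))=y(s)$ off $Z$. There $u'=\tan\psi$, so $u$ is $C^2$. It solves the equation by (2.2), and $u'(R_0)=u'(R)=0$. By Lemma 1, $\inf u>0$. On each interval $[r(s_{i-1}),r(s_i)]$, the function $u-u_0$ is strictly monotone and changes sign once. In particular $u(|x|)\in BV(\Omega)\cap L^\infty(\Omega)$.

We verify (1.1) by the standard duality argument (cf. [8]). Set

$$
w(\rho)=-\rho^{-n}\int_{R_0}^\rho t^naf(u)\,dt,\qquad \zeta(x)=w(|x|)\frac x{|x|}. \tag{2.4}
$$

By (2.2) and a change of variables, $w(r(s))=S(\psi(s))$. Thus $\zeta$ is Lipschitz, $|\zeta|\le1$, $\zeta=0$ on $\partial\Omega$, and $-\operatorname{div}\zeta=af(u)$. For every $v\in BV(\Omega)$, the Cauchy–Schwarz inequality and integration by parts give

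$$
\int_\Omega\sqrt{1+|Dv|^2}\ge\int_\Omega\sqrt{1-|\zeta|^2}\,dx+\int_\Omega\zeta\cdot Dv=\int_\Omega\Big(\sqrt{1-|\zeta|^2}+af(u)v\Big)dx .
$$

Equality holds for $v=u$. Indeed, $w=\varphi(u')$ off $Z$. The singular part of $Du$ is carried by $\{|x|\in Z\}$, where $w=1$ on increasing pieces and $w=-1$ on decreasing pieces. Subtracting the equality for $u$ from the inequality for $v$ proves (1.1).

A jump at $\rho$ corresponds to a nondegenerate interval $r^{-1}(\rho)$, on which $|S(\psi)|=1$. Suppose this interval contains no kick. Its endpoints are limits of points where $C(\psi)>0$, so $|\psi|=\pi/2$ at both. Integrating (2.3) over the interval gives (1.2).

Finally let $N=1$. On a lap, $|\psi|$ increases strictly until $y=u_0$ and decreases strictly afterwards. So the part of the lap where $\dot r=0$ is either empty or an interval, possibly a point, containing the crossing. Hence $Z$ consists of nodes, and at these $u'=\tan\psi$ has the required infinite limits. The energy equals $K(\psi)+a(r)F(y)$. This is continuous in $s$, and by (2.3) it is constant on intervals where $r$ is constant. It is therefore a continuous function of $r$. ∎

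## 3. Shooting

**Lemma 3.** *There is $M=M(\Omega,a,f)$ such that $y\le M$ on every ascending lap contained in $\{r\le R\}$. If $N=1$, the same holds for descending laps.*

*Proof.* The lap joins heights $y_-\in(0,u_0)$ and $y_+>u_0$, and contains no kick.

If $N\ge2$, integrating (2.3) over an ascending lap gives

$$
\frac nR\int S^2\,ds\le-\int af(y)\dot y\,ds\le\bar aF(0).
$$

Also $\int C^2ds\le\int\dot r\,ds\le R$. So the lap has length at most $R+R\bar aF(0)/n$, which bounds $y_+$.

If $N=1$, (2.3) gives $\int_{y_-}^{y_+}af\,dy=0$, so $\underline aF(y_+)\le\bar aF(0)$. This bounds $y_+$ if $F$ is unbounded.

If instead $F$ is bounded, choose $T_0>u_0$ with $\bar a\int_{T_0}^\infty f\le\frac12$. On the part of the lap where $y\ge T_0$,

$$
K(\psi)=\int_y^{y_+}af\,dy\le\tfrac12,
$$

so $\dot r\ge\frac12$. This part has length at most $2R$, and hence $y_+\le T_0+2R$. ∎

**Lemma 4.** *Consider either the orbits $\gamma_d$ with $d$ in a compact subinterval of $(0,\infty)\setminus\{u_0\}$, or the orbits $\gamma_{d,\chi}$ with $d,\sigma$ fixed and $\chi$ in a compact interval. If $X_j<R$ for one member of the family and $X_j\ge R$ for another, then $X_j=R$ for some member.*

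*Proof.* The set of parameters $\{X_j<R\}$ is open, because sign changes of $S(\psi)$ persist under perturbation.

The set $\{X_j\le R\}$ is closed. Indeed, on it Lemmas 1 and 3 give $0<y\le\max\{M,d\}$ on $[0,s_j]$, so

$$
s_j\le R+j\max\{M,d\}.
$$

Along a convergent sequence of parameters we may therefore assume that $s_0,\dots,s_j$ converge. Their limits are zeros of $\psi$ on the limit orbit, and $r\le R$ at each of them. Two consecutive limits cannot coincide. Otherwise the alternating signs of $y(s_i)-u_0$ would give a point with $y=u_0$ and $\psi=0$, contrary to Lemma 1. So the limit orbit has $X_j\le R$.

If $X_j$ never equalled $R$, these two sets would coincide and disconnect the parameter interval. ∎

**Lemma 5.** *(i) $X_1(\gamma_d)>R$ for small $d>0$.*

*(ii) For $d\neq u_0$ close to $u_0$, we have $X_j(\gamma_d)<R$ if $f'(u_0)>\lambda_{j+1}$, and $X_j(\gamma_d)>R$ if $f'(u_0)<\lambda_{j+1}$.*

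*Proof.* (i) We have $\gamma_0(s)=(R_0+s,0,0)$. So for small $d$, $y<u_0$ on $[0,R+1]$ and $r(R+1)>R$. Since $y(s_1)>u_0$ whenever $s_1$ exists, the claim follows.

(ii) For $d$ near $u_0$, the orbit is the graph of a function $U_d$ over $[R_0,R]$, and $U_d\to u_0$ in $C^1$ as $d\to u_0$. The function $v=(U_d-u_0)/(d-u_0)$ solves

$$
-(r^nPv')'=r^naQv,\qquad v(R_0)=1,\quad v'(R_0)=0 .
$$

Here $P=(1+U_d'^2)^{-1/2}\to1$ and $0\le Q=f(U_d)/(U_d-u_0)\to f'(u_0)$ uniformly.

The clockwise polar angle $\theta$ of $(v,r^nPv')$, normalized by $\theta(R_0)=0$, is nondecreasing. It is a multiple of $\pi$ exactly at the zeros of $v'$, which are isolated. So $\theta(R)>j\pi$ implies $X_j<R$, and $\theta(R)<j\pi$ implies $X_j>R$.

Gronwall's lemma, applied to the integral equation for $v$, shows that $\theta(R)\to\vartheta(f'(u_0))$. Here $\vartheta(\lambda)$ is the corresponding angle for $P=1$ and $Q=\lambda$. By Sturm–Liouville theory, $\vartheta$ is strictly increasing and $\vartheta(\lambda_{j+1})=j\pi$. ∎

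The remaining ingredient is proved in Section 4.

**Proposition 6.** *Let $N\ge2$ and assume (H). There is $d>u_0$ such that either $X_1(\gamma_d)>R$, or $\psi$ takes the value $-\pi/2$ on the first lap of $\gamma_d$.*

**Proof of Theorem A.** By Lemma 2 it suffices to find orbits with $X_j=R$. Lemmas 4 and 5 give one with $d\in(0,u_0)$.

If $N=1$, Lemma 3 shows that $X_1(\gamma_d)>R$ for $d>\max\{M,u_0\}$. Lemmas 4 and 5 then give an orbit with $d>u_0$ and $X_j=R$.

Let $N\ge2$ and take $d$ from Proposition 6. If $X_j(\gamma_d)\ge R$, we conclude in the same way. Otherwise the kicked orbits $\gamma_{d,\chi}$ are defined, and $X_j(\gamma_{d,0})<R$. After the kick,

$$
\dot\psi\le M':=\bar a\max f^-+n/r(\sigma).
$$

For $\chi=M'd$ we thus have $\psi\le-\pi/2$ on $[\sigma,\sigma+d]$, so $y(\sigma+d)=y(\sigma)-d<0$. By Lemma 1, $s_1$ cannot exist, so $X_j=\infty$. Lemma 4 gives an intermediate $\chi$ with $X_j=R$. ∎

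## 4. Proof of Proposition 6

Suppose the proposition is false. Then for every $d>u_0$, the orbit $\gamma_d$ descends from height $d$ to height $u_0$ inside $\{r\le R\}$, with $-\pi/2<\psi<0$ for $s>0$.

We will show that a very tall such orbit contains an almost cylindrical piece, along which $F$ is almost affine. An orbit started at the top height of this piece then gives a contradiction.

Write $p=\cos\psi$, $q=-\sin\psi$ and $b(r)=ra(r)$. Below the starting height, $p,q\in(0,1)$ and $1-q\le p$. With the depth $t=d-y$ as variable,

$$
\frac{dr}{dt}=\frac pq\ge p,\qquad \frac{dp}{dt}=\frac{nq}r-a(r)f(y). \tag{4.1}
$$

Let $r_d(y)$ and $p_d(y)$ be the values at height $y$. For $u_0\le y'<y''<d$ we have

$$
\Big|F(y'')-F(y')-\int_{y'}^{y''}\frac{n\,dy}{b(r_d(y))}\Big|\le M_0\Big(p_d(y')+p_d(y'')+\log\frac{r_d(y')}{r_d(y'')}\Big). \tag{4.2}
$$

To see this, divide the second equation in (4.1) by $a(r)$ and integrate, treating $a^{-1}dp/dt$ by parts. Then use $\int(1-q)r^{-1}dt\le\int dr/r$ and $\int dr\le R\int dr/r$. In this section, $M_0$ and all constants in $O(\cdot)$ depend only on $\Omega$ and $a$.

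**Step 1.** *If $F(t)/t$ has no finite positive limit, then for every $\rho_0>0$ there is $y_0\ge u_0$ such that $r_D(y_0)<\rho_0$ for arbitrarily large $D$.*

By Helly's theorem, along some sequence $D\to\infty$ the functions $r_D$ converge pointwise on $[u_0,\infty)$ to a nonincreasing function $\varrho$. Let $\varrho_\infty$ be its limit at infinity. If $\varrho_\infty>0$, then (4.2) gives

$$
\Big|F(y)-\int_{u_0}^y\frac n{b(\varrho)}\Big|\le M_0\big(2+\log(R/\varrho_\infty)\big).
$$

Then $F(y)/y\to n/b(\varrho_\infty)\in(0,\infty)$, which is excluded. So $\varrho_\infty=0$, which proves the claim.

**Step 2.** *Put $\xi_1=(n+1)/\underline a$. For any $L,\eta>0$ there are $c>0$ and $d>u_0+L/c$ such that*

$$
|F(d)-F(d-\tau/c)-\tau|\le\eta\qquad(0\le\tau\le L), \tag{4.3}
$$

$$
b\text{ is nondecreasing on }[R_0,R]\cap[0,\xi_1/c]. \tag{4.4}
$$

Let $\Lambda=2+L\bar a/n$, and let $\epsilon\in(0,\frac12)$ be small. Take $y_0\ge u_0$ and $D>y_0+\Lambda R/\epsilon$. Define $y_{i+1}=y_i+\Lambda r_D(y_i)$, and stop at the first $i$ for which

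$$
r_D(y_{i+1})>(1-\epsilon)r_D(y_i).
$$

Summing a geometric series shows that all the points constructed are at most $y_0+\Lambda R/\epsilon$. Since $r_D$ is positive at that height, the process stops. We obtain an interval $I=[y_i,y_i+\Lambda\rho]$, with $\rho=r_D(y_i)\le r_D(y_0)$, on which $(1-\epsilon)\rho\le r_D\le\rho$.

Put $c=n/b(\rho)$ and $\Psi(y)=F(y)-cy$. Then $n/\bar a\le c\rho\le n/\underline a$, and $|n/b(r_D)-c|=O(\epsilon/\rho)$ on $I$.

By (4.1), $\int_Ip_D\,dy\le\epsilon\rho$. So every subinterval of $I$ of length $\sqrt\epsilon\rho$ contains a point where $p_D\le\sqrt\epsilon$. Call such points good. By (4.2), the values of $\Psi$ at two good points differ by $O(\sqrt\epsilon+\Lambda\epsilon)$.

Every $y\in I'=[y_i+\rho,\ y_i+(\Lambda-1)\rho]$ lies between good points $y^-\le y\le y^+$ at distance at most $\sqrt\epsilon\rho$ from it. Since $F$ is increasing on $I$,

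$$
\Psi(y^-)-c\rho\sqrt\epsilon\le\Psi(y)\le\Psi(y^+)+c\rho\sqrt\epsilon .
$$

So the oscillation of $\Psi$ on $I'$ is $O(\sqrt\epsilon+\Lambda\epsilon)$. Also $|I'|\ge L/c$. For small $\epsilon$, (4.3) therefore holds with $d=\max I'$.

If $b$ is nondecreasing, (4.4) is immediate. Otherwise, by (H) and Step 1, we can choose $y_0$ and $D$ so that $\rho$ is as small as we wish, and hence $c$ as large as we wish. Then (4.4) holds because $b'\ge\underline a-r\|a'\|_\infty$.

**Step 3.** Fix the constants

$$
\tau_0=\frac1{4\bar a},\qquad \delta=\frac14\Big(\frac{\tau_0}2\Big)^n,\qquad T=\frac{\xi_1^{n+1}}\delta,
$$

$$
\beta=\min\Big\{1,\frac\delta{2T\xi_1^{n-1}}\Big\},\qquad L=\tau_0+T+\frac{2(n+1)}{\underline a\beta}.
$$

Let $\eta\le\tau_0$ be small, and take $c,d$ from Step 2. Along $\gamma_d$ use the variable $\tau=c(d-y)\in[0,L]$, and put

$$
\xi=cr,\qquad A=a(r),\qquad B=\xi A=cb(r),\qquad e=F(d)-F(y)-\tau .
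$$

Then $|e|\le\eta$, $e(0)=0$ and $1+e'=f(y)/c>0$, where the prime denotes $d/d\tau$. Equations (4.1) give

$$
\xi'=\frac pq\ge p,\qquad p'=\frac{nq}\xi-A(1+e'),\qquad(\xi^np)'=\xi^{n-1}\Big(\frac nq-B\Big)-\xi^nAe' . \tag{4.5}
$$

Since $r$ is monotone, the variation of $A$ is at most that of $a$. Integration by parts therefore gives $\int Ae'=O(\eta)$ over any subinterval of $[0,L]$. Likewise $\int\xi^nAe'=O(\eta)$ over any subinterval on which $\xi\le\xi_1$.

On $[0,\tau_0]$ we have $p\ge1-\bar a(\tau_0+\eta)\ge\frac12$. Hence $\xi(\tau_0)\ge\tau_0/2$ and $(\xi^np)(\tau_0)\ge2\delta$.

Suppose that $B<n+\beta$ throughout $[\tau_0,\tau_0+T]$. Then $\xi<\xi_1$ there, and for small $\eta$, (4.5) gives

$$
\xi^np\ge2\delta-\beta T\xi_1^{n-1}-O(\eta)\ge\delta .
$$

Thus $\xi'\ge\delta/\xi_1^n$ on this interval, so $\xi(\tau_0+T)>\xi_1$. This is a contradiction.

So $B\ge n+\beta$ at some time not later than $\tau_0+T$. This inequality persists: by (4.4) while $\xi\le\xi_1$, and because $B\ge n+1$ when $\xi\ge\xi_1$. On $[\tau_0+T,L]$ we therefore have

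$$
\frac{nq}\xi-A\le A\Big(\frac nB-1\Big)\le-\frac{\underline a\beta}{n+1}.
$$

Integrating the equation for $p$ gives $p(L)\le1-2+O(\eta)<0$ for small $\eta$. This contradicts $p>0$. ∎

## 5. Proof of Proposition B

Take the ball of radius $R=2$, and put

$$
h(r)=\frac{2r}{1+r^2},\qquad a(r)=h'+\frac nrh=\frac{2(1-r^2)+2n(1+r^2)}{(1+r^2)^2}>0 .
$$

Thus $h(r)=r^{-n}\int_0^rt^na\,dt$. Moreover $h\le1$, with equality only at $r=1$.

Let $u_0=2$ and, for large $m$, define

$$
f(2+t)=\begin{cases}2mt,&-1\le t\le0,\\ 2mt-m^2t^2,&0\le t\le1/m,\\ 1,&t\ge1/m.\end{cases}
$$

Extend $f$ to a $C^1$ function on $[0,\infty)$ that is negative on $(0,1]$ and vanishes at $0$. For large $m$ we have $f'(u_0)=2m>\lambda_2$.

Suppose $u$ has type $(1,+)$, and define $w$ and $\zeta$ by (2.4). Testing (1.1) with $u\pm1$ gives $w(2)=0$. Hence

$$
\int_\Omega af(u)v\,dx=\int_\Omega\zeta\cdot Dv\qquad\text{for all }v\in BV(\Omega).
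$$

The sign pattern of $f(u)$ gives $w<0$ on $(0,2)$, and $f\le1$ gives $-w\le h$. Testing with $u+t\phi$, where $\phi$ is radial and $\phi'\in C_c^\infty(0,2)$, gives $\varphi(u')=w$ a.e. Here $u'$ is the absolutely continuous part of the derivative.

If $f(u)=1$ a.e. on $(0,1)$, then $u'=-2r/(1-r^2)$ there, which is not integrable near $r=1$. So $f(u)<1$ on a subset of $(0,1)$ of positive measure. It follows that $\max|w|<1$.

Testing (1.1) with $v(r)=\int_0^r\varphi^{-1}(w)$ now gives $|D^su|(\Omega)\le\int_\Omega\zeta\cdot D^su$, so $D^su=0$. Thus $u$ is a strictly decreasing classical solution, and $u(1)<2+1/m$.

Integrating (2.3) along its graph from the node to $r=2$ gives $\underline aF(u(2))\le1$. Since $F(1)=m$, we obtain $u>1$ when $m>1/\underline a$. On $[1,2]$, the function $v=u-2$ therefore satisfies

$$
-(r^nPv')'=r^naQv,\qquad 0<r^nP\le2^n,\qquad r^naQ\ge m\underline a,
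$$

with $P$ and $Q$ as in Lemma 5. For large $m$, Sturm's comparison theorem gives two zeros of $v$ in $[1,2]$. This contradicts strict monotonicity. ∎

## 6. Proof of Theorem C

Let $V=1/\underline a+\int_0^1|(1/a)'|$. We apply Sections 2 and 3 to the nonlinearity $\mu f(\cdot/\nu)$. Every largeness condition on $\mu$ below is independent of $\nu\ge1$.

### Part (a)

Choose $t_\pm$ with $F(t_-)=F(t_+)=:h$ and $\omega(t_-,t_+)>(1-\varepsilon/2)\kappa$. Along $\gamma_d$ with $d=\nu t_\pm$, consider

$$
H=F(y/\nu)+\frac{K(\psi)}{\mu\nu\,a(r)}.
$$

By (2.3),

$$
\dot H=\frac{K(\psi)}{\mu\nu}\,\frac d{ds}\frac1{a(r)}\qquad\text{a.e.}
$$

Now $K(\psi)<1$ wherever $\dot r>0$. Hence $F(y/\nu)\le h+V/\mu$ everywhere, and $|F(y/\nu)-h|\le V/\mu$ wherever $\dot r>0$.

For large $\mu$ it follows that $y$ is bounded, and that $y/\nu$ is close to $t_-$ or $t_+$ wherever $\dot r>0$. At such points,

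$$
|f(y/\nu)|\ge(1-\varepsilon/2)|f(t_\pm)|\qquad\text{if }\pm(y-\nu u_0)>0 .
$$

Take any interval on which $\psi\ne0$. It splits into at most two subintervals according to the sign of $y-\nu u_0$. On each of them $S(\psi)$ is monotone and of one sign, so (2.2) gives $\mu\int a|f(y/\nu)|\dot r\,ds\le1$. Over the whole interval, therefore,

$$
\mu\int a(r)\dot r\,ds\le\frac1{(1-\varepsilon/2)\,\omega(t_-,t_+)}<\frac1{(1-\varepsilon)\kappa}. \tag{6.1}
$$

Both $r$ and $y$ are thus monotone and bounded on the interval, so it has finite length. Hence all the $s_j$ exist. Summing (6.1) over $j\le(1-\varepsilon)J$ laps gives $\int_0^{X_j}a<\int_0^1a$, that is, $X_j<1$.

By Lemmas 5 and 3, $X_j>1$ for small $d$ and for large $d$. Lemmas 4 and 2 give conservative solutions with $u(0)\in(0,\nu t_-)$ and with $u(0)\in(\nu t_+,\infty)$.

If $\lambda_{j+1}>\mu f'(u_0)/\nu$, Lemma 5 also gives $X_j>1$ for $d$ near $\nu u_0$. We then obtain two more solutions, with $u(0)\in(\nu t_-,\nu u_0)$ and with $u(0)\in(\nu u_0,\nu t_+)$.

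### Parts (b) and (c)

Let $u$ be any conservative solution with $j$ nodes. Put $U=u/\nu$ and $w=\varphi(u')$. Then $w$ extends continuously to $[0,1]$, and $w'=-\mu af(U)$ off the nodes.

The energy divided by $\mu\nu a$ is

$$
H=F(U)+\frac{1-\sqrt{1-w^2}}{\mu\nu a}.
$$

It is continuous, and $|H'|\le|(1/a)'|/(\mu\nu)$ off the nodes. Therefore, off the nodes,

$$
\sup F(U)-\inf F(U)\le\frac V{\mu\nu}. \tag{6.2}
$$

**Case 1: $u$ is continuous at some node.** Then $\inf F(U)=0$. By (6.2), $U$ is uniformly close to $u_0$ for large $\mu$.

Let $\ell=\max_{[0,2u_0]}|f'|$. On $[0,2u_0]$ we have $|f(t)|\le\ell|t-u_0|$, and $f^2\le2\ell F$ by integrating $(f^2)'=2ff'$.

Each interval $I=[z_i,z_{i+1}]$ contains a zero of $w$, by the boundary conditions or by the signs of $w$ at its ends. So

$$
\sup_I|w|\le\mu\bar a|I|\sup_I|f(U)|\le\bar a|I|\sqrt{2\ell V\mu/\nu}.
$$

If the right side is at most $\frac12$, then $u$ is $C^2$ on $I$, $U=u_0$ at an endpoint of $I$, and $|u'|\le2|w|$. Consequently

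$$
\sup_I|U-u_0|\le2\frac\mu\nu\,\bar a\ell\,|I|^2\sup_I|U-u_0| .
$$

In either case $|I|\ge M_1^{-1}\sqrt{\nu/\mu}$, where $M_1=\max\{2\bar a\sqrt{2\ell V},\sqrt{2\bar a\ell}\}$. Thus $j\le M_1\sqrt{\mu/\nu}$. In particular $j\le J$ for large $\mu$.

For the second inequality in (c) we may assume $f'(u_0)>0$. Off the nodes, $v=U-u_0$ satisfies $-v''=Qv$, where for large $\mu$

$$
Q=(1+u'^2)^{3/2}\,\frac\mu\nu\,a\,\frac{f(U)}{U-u_0}\ge(1-\varepsilon)\frac\mu\nu f'(u_0)\,a .
$$

Suppose $\lambda_{j+1}<(1-\varepsilon)\mu f'(u_0)/\nu$. An eigenfunction $\phi$ for $\lambda_{j+1}$ has $j+1$ nodal intervals. One of them, $(\alpha,\alpha')$, contains no node of $u$. After changing signs, we may assume $\phi,v>0$ on it.

The Wronskian $W=\phi'v-\phi v'$ satisfies $W'=(Q-\lambda_{j+1}a)\phi v>0$ there. At each endpoint $\phi v'\to0$. At $0$ or $1$ this follows from the boundary condition. At a zero of $\phi$ it holds because $v$ is bounded and concave, so that $v'$ times the distance to the endpoint tends to zero. Hence $W(\alpha^+)\ge0\ge W(\alpha'^-)$, a contradiction. This proves (c).

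**Case 2: $u$ jumps at every node.** Then $|w|=1$ at the nodes, and $w$ is strictly monotone on each $[z_i,z_{i+1}]$. Its zeros $c_i$ interlace with the nodes:

$$
0=c_0<z_1<c_1<\dots<z_j<c_j=1.
$$

Use $\tau=|w|\in(0,1)$ as variable on each of $(c_{i-1},z_i)$ and $(z_i,c_i)$. Let $U_-(\tau)<u_0<U_+(\tau)$ be the two corresponding values of $U$. Define

$$
\kappa_\delta=\sup\{\omega(t_-,t_+):|F(t_-)-F(t_+)|\le\delta\}.
$$

By (6.2),

$$
\mu\int_{c_{i-1}}^{c_i}a\,dx=\int_0^1\frac{d\tau}{\omega(U_-(\tau),U_+(\tau))}\ge\frac1{\kappa_{V/\mu}}.
$$

Summing over $i$ gives $j\le\kappa_{V/\mu}\,\mu\int_0^1a$.

It remains to show that $\kappa_\delta\to\kappa$ as $\delta\to0$. Define $g(F(t))=|f(t)|$ for $t\in[0,u_0]$, and $g=0$ on $[F(0),\infty)$. Then $g$ is uniformly continuous on $[0,\infty)$; let $m_g$ be its modulus of continuity. For $x>0$, the map $y\mapsto xy/(x+y)$ is $1$-Lipschitz on $[0,\infty)$. So $|F(t_-)-F(t_+)|\le\delta$ implies

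$$
\omega(t_-,t_+)\le\frac{f(t_+)\,g(F(t_+))}{f(t_+)+g(F(t_+))}+m_g(\delta)\le\kappa+m_g(\delta).
$$

Thus $\kappa_{V/\mu}\le(1+\varepsilon)\kappa$ for large $\mu$. Together with Case 1, this proves (b). ∎

## References

1. A. Boscaggin, F. Colasuonno, C. De Coster, *Multiple bounded variation solutions for a prescribed mean curvature equation with Neumann boundary conditions*, J. Differential Equations 285 (2021), 607–639; arXiv:2010.00976.
2. A. Boscaggin, F. Colasuonno, B. Noris, *Multiple positive solutions for a class of p-Laplacian Neumann problems without growth conditions*, ESAIM Control Optim. Calc. Var. 24 (2018), 1625–1644.
3. A. Boscaggin, F. Colasuonno, B. Noris, *A priori bounds and multiplicity of positive solutions for p-Laplacian Neumann problems with sub-critical growth*, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 73–102.
4. F. Obersnel, P. Omari, *Revisiting the sub- and super-solution method for the classical radial solutions of the mean curvature equation*, Open Math. 18 (2020), doi:10.1515/math-2020-0097.
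5. R. Precup, C.-I. Gheorghiu, *Theory and computation of radial solutions for Neumann problems with φ-Laplacian*, Qual. Theory Dyn. Syst. 23 (2024), art. 107.
6. F. Obersnel, *Classical and non-classical sign-changing solutions of a one-dimensional autonomous prescribed curvature equation*, Adv. Nonlinear Stud. 7 (2007), 671–682.
7. R. Finn, *Equilibrium Capillary Surfaces*, Springer, 1986.
8. G. Anzellotti, *The Euler equation for functionals with linear growth*, Trans. Amer. Math. Soc. 290 (1985), 483–501.
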